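\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}

\title{Two-colorings of $\PG(2,p)$ with few unbalanced lines,\\
and special directions beyond the Weil range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the points of $\PG(2,p)$, $p$ prime, red and blue, and call a line balanced if it has exactly $r$ red points. Blokhuis, Mark\'o, Sz\H onyi and Weiner classified the colorings with at most about $4p$ unbalanced lines. We classify those with at most $p^{3/2}/5$ unbalanced lines, for every $r$, and also those with at most $\min\{p^2/18,\,p^2/(4r)\}$. A new family of examples appears. In the affine case we reach the optimal exponent: a subset of $\AG(2,p)$ of size divisible by $p$ has at most three or at least $p^{1-o(1)}$ special directions. The previous bound was of order $\sqrt p/\log p$. This result rests on a new estimate for exponential sums with arbitrary polynomials of degree up to $p^{1-o(1)}$.
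\end{abstract}

\section{Introduction}

Let $p$ be a prime. Color the points of $\Pi=\PG(2,p)$ red and blue, and let $R$ be the set of red points. Fix an integer $r$; by symmetry of the colors we take $0\le r\le (p+1)/2$. A line is \emph{balanced} if it has exactly $r$ red points, and $\delta$ denotes the number of unbalanced lines. Erd\H os asked for the minimum of $\delta$ when $r=(p+1)/2$. It is attained by the \emph{trivial} colorings, in which $r$ concurrent lines are red, their common point has either color, and all other points are blue.

\subsection*{Previous results}

Blokhuis, Mark\'o, Sz\H onyi and Weiner \cite{BMSW} proved two stability theorems for prime order.
\begin{itemize}
\item For $p\ge19$ they classify all colorings with $\delta\le\max\{3p+1,4p-22\}$ \cite[Theorem 5.13]{BMSW}.
\item Suppose that $r<c\sqrt p$ and $\delta<d\sqrt p\,(p+1)$, where $8d(c+d)+(20c+28d)/\sqrt p+19/p<1$. Then $R$ becomes a union of $r$ lines after at most $\lceil d\sqrt p\rceil$ points are recolored \cite[Theorem 5.18]{BMSW}. These hypotheses force $\delta<p(p+1)/28$ and $r\delta<p(p+1)/8$.
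\end{itemize}
Both theorems use the code spanned by the lines of $\Pi$. Sz\H onyi and Weiner \cite{SW} showed that a codeword of weight $w<(p+1)\sqrt{p/2}$ is supported on $\lceil w/(p+1)\rceil$ lines. For $p\ge53$, the codewords of weight at most $5p-36$ are classified in \cite{ASW}.

The affine version of the problem concerns sets $S\subseteq\AG(2,p)$ with $p\mid|S|$. A direction is \emph{special} if the lines in that direction do not all contain $|S|/p$ points of $S$. Kiss and Somlai \cite{KS} showed that a set with at most three special directions is a union of parallel lines, or an affine image of
\[
\Delta=\{(x,y):0\le y<x\le p-1\}
\]
or of its complement. Ghidelli, Kiss and Somlai \cite{GKS} proved that no set has exactly $k$ special directions if $4\le k\le \sqrt p/(8(2+\log p))$. Wang \cite{Wang} classified the case $k=4$.

\subsection*{New results}

Let $\cP$ be a set of points, whose colors are unrestricted. We define two types of colorings relative to $\cP$.

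\medskip\noindent\textbf{Type I.}
There are $r$ distinct lines, any two of which meet in a point of $\cP$. A point outside $\cP$ is red exactly when it lies on one of these lines.

\medskip\noindent\textbf{Type II.}
There are a line $\lambda$, affine coordinates $\Pi\setminus\lambda=\{(x,y,z)\in\F_p^3:x+y+z=0\}$, and maps $\alpha,\beta,\gamma:\F_p\to\Z$ with $\alpha(t)\equiv\beta(t)\equiv\gamma(t)\equiv t\pmod p$, such that
\[
1_R(x,y,z)=\frac{\alpha(x)+\beta(y)+\gamma(z)}{p}\qquad\text{at every affine point outside }\cP.
\]
Moreover, $\cP$ contains the points at infinity of the lines $x=0$, $y=0$, $z=0$, the function $1_R$ equals a constant $\varepsilon$ on $\lambda\setminus\cP$, and $r=\varepsilon+\frac1p\sum_t(\alpha(t)+\beta(t)+\gamma(t))$.

\medskip
In both types every line missing $\cP$ is balanced, except possibly the red line itself in Type I with $r=1$. For Type II this holds because each of $x,y,z$ runs once through $\F_p$ on such a line. Hence $\delta\le|\cP|(p+1)+1$. Our main theorem is the converse.

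\begin{theorem}\label{main}
Let $p>100$ be prime and $0\le r\le(p+1)/2$. Suppose that
\[
\text{\rm(a)}\quad\delta\le \frac{p^{3/2}}5,\qquad\text{or}\qquad
\text{\rm(b)}\quad\delta\le \frac{p^2}{18}\ \text{ and }\ r\delta\le \frac{p^2}4 .
\]
Then the coloring is of Type I or II relative to a set $\cP$ of $n$ points, where $n(p+3-2n)\le\delta$ and $n\le15\delta/(13p)$. Under {\rm(b)} it is of Type I. In the Type II alternative, $r\ge p/2-\sqrt{2n}$, and each of $\alpha,\beta,\gamma$ takes all but at most $2\sqrt n$ of its values in an interval of $p$ consecutive integers.
\end{theorem}

Range (a) contains the range of \cite[Theorem 5.13]{BMSW} once $p>400$, and it includes Erd\H os's case $r=(p+1)/2$. Range (b) contains the range of \cite[Theorem 5.18]{BMSW}. By the de Bruijn--Erd\H os theorem, $r$ non-concurrent lines have at least $r$ intersection points. So if $n<r<p/2-\sqrt{2n}$, the coloring is trivial up to recoloring $n$ points.

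Type II contains colorings that are absent from the list in \cite{BMSW}. For $0\le j<(p-1)/2$, let $\alpha,\beta$ take values in $[0,p-1]$ and let $\gamma$ take values in $[-(p-1)-j,-j]$. The quotient above equals $-1$ at $j(j+1)/2$ points, and $0$ or $1$ elsewhere. This gives colorings with $r=(p-1)/2-j$ and $n=3+j(j+1)/2$. The case $j=0$ is $\Delta$. The other cases show that the bound on $r$ is sharp up to an additive constant.

When the exceptional points are collinear, we can go much further.

\begin{theorem}\label{dir}
There is an absolute constant $C$ such that the following hold for every prime $p$.
\begin{enumerate}
\item[\rm(i)] A subset of $\AG(2,p)$ of size divisible by $p$ has at most $3$ or at least $p\exp(-C\sqrt{\log p})$ special directions.
\item[\rm(ii)] Suppose that, in a coloring of $\Pi$, the unbalanced lines other than a line $\lambda$ meet $\lambda$ in a set $\cP$ of fewer than $p\exp(-C\sqrt{\log p})$ points. Then $\lambda\setminus\cP$ is monochromatic, and $R\setminus\lambda$ is a union of parallel lines or an affine image of $\Delta$ or of its complement.
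\end{enumerate}
\end{theorem}

Part (i) raises the exponent $1/2$ of \cite{GKS} to $1$. This is optimal, as there are only $p+1$ directions. The hypothesis of (ii) allows $p^{2-o(1)}$ unbalanced lines.

The proofs use two further new results. Write $e_p(a)=e^{2\pi ia/p}$.

\begin{theorem}\label{cover}
Let $p>100$ be prime, and let $c$ be a word of weight $w\le p^2/18$ in the $\F_p$-span of the lines of $\Pi$. The least number $n$ of lines covering the support of $c$ satisfies $n<p/15$ and $n(p+3-2n)\le w$. In particular, $n\le 15w/(13p)$.
\end{theorem}

\begin{theorem}\label{exp}
There is an absolute constant $C_1$ with the following property. Let $K\ge1$, let $p\ge p_0(K)$ be prime, and let $g\in\F_p[X]$ have degree $1\le d\le p\exp(-C_1\sqrt{K\log p})$. Then
\[
\Bigl|\sum_{x\in\F_p}e_p(g(x))\Bigr|\le p\,e^{-K/d}.
\]
\end{theorem}

Weil's bound is trivial for $d\ge\sqrt p+1$. Well beyond that point, the bounds we know of for general polynomials have the form $p(1-c/d^2)$; see \cite[Section 5]{CKOSW}. Much more is known for sparse polynomials \cite{Bou}.

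\subsection*{Sources of the methods}

The passage from colorings to codewords follows \cite{BMSW,ASW}. Comparing the variances $1/12$ and $1/4$ is the idea of \cite{GKS}. The functions in Type II occur as integer multisets with three special directions in \cite{ACW}. The proof of Theorem~\ref{cover} is in the spirit of St\"ohr and Voloch \cite{SV}. Theorem~\ref{exp} combines an amplification by composition with Mordell's moment method \cite{Mor} and the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}.

We use Weil's bound in the following form \cite{Bom}. If $g\in\F_p(X)$ is a rational function of degree $1\le d<p$, then
\begin{equation}\label{weil}
\Bigl|\sum_{x\in\PG(1,p),\ g(x)\ne\infty}e_p(g(x))\Bigr|\le(2d-2)\sqrt p .
\end{equation}

\section{Codewords: proof of Theorem \ref{cover}}

A \emph{codeword} is an $\F_p$-linear combination of characteristic functions of lines. Constant functions are codewords, and a codeword has the same sum on every line. In any affine chart, a codeword $c$ is given by a polynomial of degree at most $p-1$, since the line $L=0$ has characteristic function $1-L^{p-1}$.

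Suppose that a polynomial $F$ of degree at most $m$, over $\F_p$ or $\overline{\F}_p$, vanishes on the affine support of $c$. Then $cF$ vanishes on $\F_p^2$, so division with remainder gives
\begin{equation}\label{null}
cF=A\,(x^p-x)+B\,(y^p-y),\qquad\deg A,\ \deg B\le m-1 .
\end{equation}

\begin{lemma}\label{rat}
Let $c$ be a codeword supported on distinct lines $L_1,\dots,L_n$. On the points of $L_1$ that lie on no other $L_i$, the word $c$ is given by a rational function over $\F_p$ of degree at most $\max\{n-2,0\}$, with no pole at these points.
\end{lemma}

\begin{proof}
If $n=1$, the sums of $c$ on the other lines show that $c$ is constant on $L_1$. Otherwise put $L_n$ at infinity and let $L_1$ be $y=0$. Apply \eqref{null} to $F=yF_1$, where $F_1$ is the product of the equations of $L_2,\dots,L_{n-1}$. Differentiate with respect to $y$ and evaluate at $(x,0)$ with $x\in\F_p$. This gives
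\[
c(x,0)F_1(x,0)=-B(x,0),
\]
and both $F_1$ and $B$ have degree at most $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Assume $c\neq0$. Let $F$ be a nonzero ternary form over $\overline{\F}_p$ of least degree $m$ that vanishes on the support of $c$. Since $\binom{\lfloor p/3\rfloor+2}{2}>p^2/18$, we have $m<p/3$. We show that $F$ is a product of linear forms.

Suppose that $\Phi$ is an irreducible factor of degree $e\ge2$. By minimality, $F/\Phi$ is nonzero at some point $Q$ of the support. Apply \eqref{null} in a chart containing $Q$. Then $\Phi$ does not divide both $A$ and $B$, since otherwise $cF/\Phi$ would vanish at $Q$.

We now work in the function field of the curve $\Phi=0$. There $A(x^p-x)+B(y^p-y)=0$. As $x$ and $y$ are nonconstant, both $A$ and $B$ are nonzero. Let $\partial=\Phi_y\partial_x-\Phi_x\partial_y$. This is a derivation of the function field, and $\partial x=\Phi_y\ne0$ because $2\le e<p$. With $H=Ax+By$ we have
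\[
Ax^p+By^p=H,\qquad(\partial A)x^p+(\partial B)y^p=\partial H .
\]
Put $W=A\,\partial B-B\,\partial A$.

Suppose first that $W\ne0$. By Cramer's rule, $Wx^p$, $Wy^p$ and $W$ are represented by polynomials of degree at most $3m$. So is $W(ax+by+a_0)^p$, for all constants $a,b,a_0$. Choose the line $ax+by+a_0=0$ to meet the curve in $e$ distinct smooth affine points. We obtain a polynomial of degree at most $3m$ that is nonzero on the curve and vanishes to order at least $p$ at $e$ points of it. B\'ezout's theorem gives $pe\le3me$, a contradiction.

Hence $W=0$, so $z=A/B$ satisfies $\partial z=0$. Differentiating $z(x^p-x)+(y^p-y)=0$ gives $dy/dx=-z$, and therefore $d^2y/dx^2=0$. At a point where $\Phi_y\neq0$, the expansion $y=\sum_j y_j(x-x_0)^j$ thus has $y_j=0$ for $2\le j<p$. The tangent line at this point meets the curve with multiplicity at least $p>e$. This is again a contradiction.

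So $F$ is a product of linear forms. A line not defined over $\F_p$ contains at most one point of $\Pi$, and can be replaced by a line of $\Pi$. Thus $n\le m<p/3$.

In a cover by $n$ lines, each rational function from Lemma~\ref{rat} is nonzero, by minimality. If $n\ge2$, each line therefore carries at least $(p+2-n)-(n-2)$ support points that lie on no other line of the cover. If $n=1$, the line carries $p+1$ support points. In both cases $n(p+3-2n)\le w$. Finally, $x(p-2x)>p^2/18$ for $p/15\le x\le p/3$, so $n<p/15$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a function $M$ on points, $M(\ell)$ denotes its sum over $\ell$. Let $N=p^2+p+1$, and let $\rho$ be the mean of $|\ell\cap R|$ over all lines. We use the standard identities
\begin{gather}
\sum_{\ell\ni X}M(\ell)=pM(X)+M(\Pi),\label{pencil}\\
\sum_\ell(|\ell\cap R|-\rho)^2=p|R|\Bigl(1-\frac{|R|}N\Bigr)\le\frac{pN}4 .\label{var}
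\end{gather}

\subsection{The exceptional points}

The function $c(\ell)=|\ell\cap R|-r\bmod p$ is a codeword of the dual plane, of weight at most $\delta\le p^2/18$. By Theorem~\ref{cover}, there is a set $\cP$ of $n$ points that meets every line with $c(\ell)\ne0$. It satisfies the bounds on $n$ in Theorem~\ref{main}, and $\eta:=n/p<1/15$.

Under (a) we have $n\le3\sqrt p/13$, so $p-2n\ge0.953p$, and we may substitute this into $n(p-2n)\le\delta$. Under (b) we have $nr\le15p/52$. Thus
\begin{equation}\label{nb}
n\le0.21\sqrt p\ \text{ under (a)},\qquad nr\le0.3p\ \text{ under (b)}.
\end{equation}
Note that every point outside $\cP$ lies on a line missing $\cP$.

We first dispose of two degenerate cases. If $r=0$, no line has $p$ red points, as this would give $\delta\ge p^2$. So the lines missing $\cP$ are entirely blue, and $R\subseteq\cP$.

Next suppose that $r=1$ and some line $\ell_0$ is entirely red. There is no second such line, as this would again give $\delta\ge p^2$. A red point outside $\ell_0\cup\cP$ would lie on a line missing $\cP$. That line has at least two red points, and their number is $1$ modulo $p$, so it would be entirely red. Hence $R\subseteq\ell_0\cup\cP$. Both degenerate cases are of Type I.

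We may now assume that $r\ge1$ and that every line missing $\cP$ is balanced. Then $n\ge1$, by \eqref{var}. Put $S=R\setminus\cP$ and $s(\ell)=|\ell\cap S|$. Between $p(p-n)$ and $p^2$ lines miss $\cP$, and each point outside $\cP$ lies on between $p-n$ and $p$ of them. Double counting gives
\begin{equation}\label{size}
(1-\eta)rp\le|S|\le\frac{rp}{1-\eta}.
\end{equation}

Call a line \emph{private} if it contains exactly one point of $\cP$. Each $P\in\cP$ lies on at least $p+2-n$ private lines.

\begin{lemma}\label{weights}
If $s$ takes a constant value $r_P$ on the private lines through $P$, then $b_P=r-r_P$ satisfies $|b_P|\le\min\{r,2n\}$. Consequently, the sum $\Theta$ of $|b_P|$ over all such points is at most $0.09p$ under {\rm(a)}, and at most $0.3p$ under {\rm(b)}.
\end{lemma}

\begin{proof}
Counting $S$ from $P$ gives $(p-n)r_P\le|S|\le p(r_P+n)$. By \eqref{size},
\[
(1-\eta)r-n\le r_P\le\frac r{(1-\eta)^2}\le(1+3\eta)r .
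\]
Together with $r_P\ge0$ and $\eta r\le0.51n$, this bounds $|b_P|$. The bounds on $\Theta$ follow from \eqref{nb}.
\end{proof}

Call $P\in\cP$ \emph{passive} if $c$ takes a constant value $a_P$ on the private lines through $P$, and \emph{active} otherwise. Let $k$ be the number of active points. Define the codeword
\[
c'(\ell)=c(\ell)-\sum_{P\in\ell,\ P\text{ passive}}a_P .
\]

\begin{lemma}\label{active}
The word $c'$ vanishes on every line without an active point. On the private lines through an active point, $s\bmod p$ is a nonconstant rational function of degree at most $k-2$. In particular, $k=0$ or $k\ge3$.
\end{lemma}

\begin{proof}
Suppose that $c'$ is supported on the pencils of a set $\cP'\subseteq\cP$, as it is for $\cP'=\cP$. Let $P\in\cP'$ be passive. By Lemma~\ref{rat}, $c'$ is a rational function of degree at most $n$ on the lines that meet $\cP'$ only in $P$. This function has at least $p+2-n>n$ zeros, so it is zero, and $P$ can be deleted from $\cP'$. Delete all passive points in this way, and apply Lemma~\ref{rat} once more. On the private lines through an active point, $c'$ and $s$ differ by a constant modulo $p$.
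\end{proof}

\begin{lemma}\label{three}
Under {\rm(b)} we have $k=0$. Under {\rm(a)} we have $k\in\{0,3\}$.
\end{lemma}

\begin{proof}
Let $P$ be active. On the private lines through $P$, the function $s$ takes each value at most $n$ times. Hence
\[
|S|\ge\sum_{j=0}^{p-n-1}\lfloor j/n\rfloor\ge\frac{(p-n)(p-2n)}{2n}.
\]
By \eqref{size}, $nr\ge(1-\eta)^2(1-2\eta)p/2>0.37p$. This is impossible under (b).

Now assume (a), and suppose that $k\ge4$. The distance $\|t\|$ from $t$ to the nearest integer satisfies
\begin{equation}\label{fourier}
t^2\ge\|t\|^2=\frac1{12}+\sum_{j\ge1}\frac{(-1)^j\cos(2\pi jt)}{\pi^2j^2}.
\end{equation}
Put $t=(|\ell\cap R|-\rho)/p$ and sum over the private lines through one active point. If $p\nmid j$, then \eqref{weil} and Lemma~\ref{active} bound the absolute value of the cosine sum by $(2k-6)\sqrt p+n-1$. The terms with $p\mid j$ contribute at most $(p+1)/(6p^2)<1/12$ in absolute value. Therefore
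\[
\sum t^2\ge\frac{p+2-n}{12}-\frac{(2k-6)\sqrt p+n-1}6-\frac1{12}
=\frac{p+3}{12}-\frac{(k-3)\sqrt p}3-\frac n4 .
\]
By \eqref{var}, the total over the $k$ active points is at most $N/(4p)\le(p+3)/4$. Rearranging gives
\[
p+3\le4k\sqrt p+\frac{3kn}{k-3}\le4n\sqrt p+12n\le0.84p+2.52\sqrt p .
\]
This is false, because $n\ge4$ forces $\sqrt p>19$.
\end{proof}

\subsection{No active points: Type I}

If $k=0$, then $c'=0$. So $S$ has the following two properties.
\begin{enumerate}
\item[(i)] Every line missing $\cP$ has exactly $r$ points of $S$.
\item[(ii)] There are integers $b_P$ such that $s(\ell)+\sum_{P\in\ell\cap\cP}b_P\equiv r\pmod p$ for every line $\ell$.
\end{enumerate}
We show by induction on $r$, with $\cP$ fixed, that any set $S\subseteq\Pi\setminus\cP$ satisfying (i) and (ii) is a disjoint union of $r$ sets of the form $\ell\setminus\cP$. This is the assertion that the coloring has Type I. Note that \eqref{size} and Lemma~\ref{weights} use only (i) and the numerical bounds, which persist when $r$ decreases.

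The case $r=0$ is clear. Suppose that some private line $\ell$, through $P$ say, has $s(\ell)=p$. Delete $\ell\setminus\{P\}$ from $S$, and decrease $r$ and $b_P$ by one. This preserves (i) and (ii), so induction applies.

Otherwise, by (ii), $s$ is constant on the private lines through each $P\in\cP$. We may then take the $b_P$ of Lemma~\ref{weights}, with $\Theta\le0.3p$. Let $M$ be equal to $1_S$ outside $\cP$, and to $b_P$ at $P\in\cP$. Every line has $M(\ell)\equiv r\pmod p$ and $-\Theta\le M(\ell)\le p+1+\Theta$. Hence $M(\ell)\in\{r,r+p\}$.

Let $\mathcal E$ be the set of lines with $M(\ell)=r+p$. By \eqref{pencil}, there is an integer $\kappa$ such that every point $X$ lies on exactly $M(X)+\kappa$ lines of $\mathcal E$. Summing over a line that misses $\cP$ gives $|\mathcal E|=r+\kappa(p+1)$. In particular, $\kappa\ge0$.

Suppose that $\kappa\ge1$, and put $T=\Pi\setminus(S\cup\cP)$. A line of $\mathcal E$ meets $\cP$ and has at least $p+r-\Theta$ points of $S$. So it has at most $\Theta-r$ points of $T$. Counting incidences,
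\[
\kappa|T|\le|\mathcal E|(\Theta-r)\le\kappa(p+1+r)(\Theta-r)\le\kappa(p+1)\Theta .
\]
Thus $|T|<0.31p^2$. But \eqref{size} gives $|T|\ge p^2-|S|>0.45p^2$.

Hence $\kappa=0$. So $|\mathcal E|=r$, each point of $S$ lies on exactly one line of $\mathcal E$, and each point of $T$ lies on none. This completes the induction.

\subsection{Three active points: Type II}

Now (a) holds and $k=3$. Let $P_1,P_2,P_3$ be the active points. We use an elementary fact. Let $G$ be an abelian group, and let $g_1,g_2,g_3:G\to\F_p$ be such that $g_1(x)+g_2(y)+g_3(z)$ is constant on $x+y+z=0$. Then the three maps $g_i-g_i(0)$ are one and the same homomorphism. To see this, first set one variable at a time equal to $0$, which shows that the three maps are equal and odd.

The sum of $c'$ over the lines through a point does not depend on the point. Suppose that $P_1,P_2,P_3$ are not collinear, and take them as the coordinate triangle. Then the restrictions $g_i$ of $c'$ to the three pencils make $g_1(y/z)+g_2(z/x)+g_3(x/y)$ constant for $xyz\ne0$. Every homomorphism $\F_p^*\to\F_p$ is zero, so the $g_i$ are constant on $\F_p^*$. This contradicts the activity of the $P_i$.

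So $P_1,P_2,P_3$ lie on a line $\lambda$. Choose affine coordinates with $x+y+z=0$ in which the three pencils are the level sets of $x$, $y$ and $z$. By the same fact, $c'$ equals $at+\mathrm{const}$ on the line of level $t$ in each pencil, with a common $a\ne0$. Rescaling the coordinates, we may take $a=1$.

In particular, $s$ takes distinct values on the private lines through $P_1$. Hence $|S|\ge(p-n)^2/2$, and \eqref{size} gives
\begin{equation}\label{rhalf}
r\ge(1-\eta)^3p/2\ge(p-3n)/2 .
\end{equation}

Let $P$ be passive. We claim that $s$ is constant on the private lines through $P$. If not, then $s$ takes only the values $0$ and $p$ there. Say it takes the value $p$ exactly $h$ times. Then $h\le s(\ell)\le h+n-1$ for every line $\ell$ not through $P$. This is impossible, because $s$ takes at least $p+2-n>n$ values on the private lines through $P_1$.

So Lemma~\ref{weights} applies to all passive points, and $\Theta\le0.09p$. Let $M$ be equal to $b_P$ at each passive point $P$, and to $1_S$ elsewhere. Then
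\[
c'(\ell)\equiv M(\ell)-r+|\ell\cap R\cap\{P_1,P_2,P_3\}|\pmod p .
\]
If $\ell$ misses the active points, then $M(\ell)\equiv r\pmod p$ by Lemma~\ref{active}. Since $-\Theta\le M(\ell)\le p+1+\Theta$ and $0.45p<r<0.51p$, it follows that $M(\ell)=r$.

Now \eqref{pencil} shows that $M$ equals a constant $\varepsilon$ on $\lambda\setminus\{P_1,P_2,P_3\}$. As this set is not contained in $\cP$, we have $\varepsilon\in\{0,1\}$. Put $r_0=r-\varepsilon$. Counting from a point of $\lambda\setminus\cP$, we see that the sum of $M$ over the affine plane is $pr_0$.

Let $u_i(t)=M(\ell)-r_0$, where $\ell$ is the line of level $t$ through $P_i$. Then $u_i$ has mean zero, and $u_i(t)\equiv t+\mathrm{const}\pmod p$. By \eqref{pencil} and a comparison of means,
\begin{equation}\label{formula}
pM(x,y,z)=u_1(x)+u_2(y)+u_3(z)+r_0 .
\end{equation}
Shift $u_1$ and $u_2$ by integers to obtain maps $\alpha,\beta$ with $\alpha(t)\equiv\beta(t)\equiv t$, and absorb the remaining constant into $u_3$ to obtain $\gamma$. Reducing \eqref{formula} modulo $p$ shows that $\gamma(t)\equiv t$. Since $M=1_R$ outside $\cP$, the coloring is of Type II.

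It remains to prove the two bounds. By \eqref{rhalf}, $|r_0-p/2|\le2n<0.05p$. Hence $|u_i|\le p/2+\Theta+2n<0.64p$. By \eqref{formula}, $|M-\frac12|<2$ on the affine plane. So $M(M-1)$ is at most $2$ at the affine points of $\cP$, and it vanishes at all other affine points.

Let $I$ be the set of integers of absolute value less than $p/2$, and let $v_i$ be the number of values of $u_i$ outside $I$. Replacing a value $\pm(\frac{p+1}2+j)$, $j\ge0$, by its residue in $I$ decreases its square by $p(2j+1)$. Each $j$ occurs at most twice, so
\[
\frac1p\sum_tu_i(t)^2\ge\frac{p^2-1}{12}+\frac{v_i^2}2 .
\]
The three functions $u_1(x),u_2(y),u_3(z)$ are orthogonal to each other and to constants. Therefore
\[
2(n-3)\ge\sum_{\Pi\setminus\lambda}M(M-1)
=\sum_{i=1}^3\frac1p\sum_tu_i(t)^2+r_0^2-pr_0
\ge\Bigl(r_0-\frac p2\Bigr)^2-\frac14+\sum_{i=1}^3\frac{v_i^2}2 .
\]
Thus $r\ge r_0\ge p/2-\sqrt{2n}$ and $v_i\le2\sqrt n$. This proves Theorem~\ref{main}.\qed

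\section{Exponential sums: proof of Theorem \ref{exp}}

Write $\E$ for the average over $x\in\F_p$. We first show that few polynomials $G$ of a suitable degree $D$ have $|\E\,e_p(G)|$ bounded away from zero. We then show that a single counterexample to Theorem~\ref{exp} would produce too many of them.

\subsection{A list-size bound}

The next lemma uses the interpolation method of \cite{BCPZZ} (see also \cite{Jer}) and Kopparty's method of counting solutions of differential equations \cite{Kop}. We need about $p^{1-o(1)}$ derivatives and the precise exponent $D/m$, so we give a full proof. It uses a different count of monomials.

\begin{lemma}\label{list}
Let $D<m\le p$ and $u$ be positive integers with $u^{D/m}\ge500p/m$. Put $B=\lceil u\log(4u)\rceil$, and assume that $3B<p$. For any function $y:\F_p\to\F_p$, at most $p^{2B+5}$ polynomials $f\in\F_p[X]$ of degree at most $m-D$ agree with $y$ at $m$ or more points.
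\end{lemma}

\begin{proof}
Put $\theta=D/m$ and $s=\lceil(1-\theta)B\rceil+2u$. As $u\le B$, we have $s\le3B<p$.

\emph{Counting monomials.}
Give the variable $Y_j$ weight $j$, for $j\ge1$. Monomials in these variables correspond to integer partitions. Let $N(W)$ be the number of monomials of weight at most $W$. Let $N'(W)$ count those which, in addition, have degree at most $B$ and involve only $Y_1,\dots,Y_B$.

Put $q=e^{-1/u}$, and let $Z=\prod_{j\ge1}(1-q^j)^{-1}$ be the generating function of all partitions. The partitions with a part larger than $B$ contribute at most
\[
Z\sum_{j>B}q^j\le Zue^{-B/u}\le Z/4
\]
to it. By conjugation, the same bound holds for the partitions with more than $B$ parts. Hence
\[
\sum_{W\ge0}q^WN'(W)\ge\frac{Z}{2(1-q)},\qquad
\sum_{W\ge0}q^W\sum_{i=0}^{s-1}N(W+i)\le\frac Z{1-q}\sum_{i=0}^{s-1}q^{-i}\le\frac{ue^{s/u}Z}{1-q}.
\]
So some $W\ge0$ satisfies $\sum_{i<s}N(W+i)\le2ue^{s/u}N'(W)$. Also $s/u\le(1-\theta)\log(4u)+4$, whence $2e^{s/u}\le8e^4u^{1-\theta}<500u^{1-\theta}\le um/p$. Therefore
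\begin{equation}\label{count}
p\sum_{i=0}^{s-1}N(W+i)<u^2m\,N'(W).
\end{equation}

\emph{Interpolation.}
Consider the linear combinations $Q$ of the monomials $X^aY_0^b\,\omega$, where $0\le a<um$, $0\le b<u$, and $\omega$ is counted by $N'(W)$. For each $x\in\F_p$, impose the condition
\[
Q\Bigl(x+T,\ y(x)-\sum_{j=1}^s(-T)^jY_j,\ Y_1,\dots,Y_B\Bigr)\equiv0\pmod{T^s}.
\]
The coefficient of $T^i$ on the left involves only monomials of weight at most $W+i$. By \eqref{count}, there are fewer linear conditions than unknowns. Fix a solution $Q\ne0$.

Let $f^{[j]}$ denote the $j$th Hasse derivative, and write $Q[f]=Q(X,f,f^{[1]},\dots,f^{[B]})$. Taylor's formula gives $f(x)=\sum_{j\ge0}f^{[j]}(x+T)(-T)^j$. So $Q[f]$ vanishes to order at least $s$ wherever $f(x)=y(x)$. If $\deg f\le m-D$, then
\[
\deg Q[f]<um+(m-D)(u+B)\le sm .
\]
Hence $Q[f]=0$ for every polynomial $f$ counted in the lemma.

\emph{Counting solutions.}
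Put $Q_0=Q$ and $Q_{i+1}=\partial Q_i/\partial Y_{j}$, where $j=j(i)\ge0$ is the largest index such that $Y_j$ occurs in $Q_i$. The total degree of $Q$ in $Y_0,\dots,Y_B$ is less than $2B<p$. So after fewer than $2B$ steps we reach a nonzero polynomial in $X$ alone.

For each of our polynomials $f$, there is thus an index $i$ with $Q_i[f]=0$ and $Q_{i+1}[f]\ne0$. As $\deg Q_{i+1}[f]<sm<p^2$, there is a point $\xi\in\F_{p^2}$ with $\sigma:=Q_{i+1}[f](\xi)\ne0$. Write $f(\xi+T)=\sum_l f_lT^l$ and $j=j(i)$. Given $i$ and $\xi$, the value $\sigma$ depends only on $f_0,\dots,f_j$. For $l\ge1$, the coefficient of $T^l$ in $Q_i[f](\xi+T)=0$ is
\[
\sigma\binom{l+j}{j}f_{l+j}+(\text{a polynomial in }f_0,\dots,f_{l+j-1}).
\]
The binomial coefficient is nonzero for $l+j<p$, and $\deg f<p$. So $f$ is determined by $i,\xi,f_0,\dots,f_j$. There are at most $2B\,p^{2(B+2)}\le p^{2B+5}$ choices for these data.
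\end{proof}

\subsection{Few polynomials have a large sum}

For the rest of this section, fix $K\ge1$, let $p$ be large in terms of $K$, and put
\[
t=\sqrt{K\log p},\qquad\tau=e^{-K}/2 .
\]
All implied constants are absolute.

\begin{proposition}\label{large}
Let $D$ be an integer with $pe^{-t}/2\le D\le pe^{-t}$. Let $\cG$ be the set of $G\in\F_p[X]$ with $\deg G\le D$ and $|\E\,e_p(G(x))|\ge\tau$. Then $|\cG|\le\exp(C_0tD)$ for an absolute constant $C_0>0$.
\end{proposition}

\begin{proof}
Put $u=\lfloor D/\log^2p\rfloor$. The corresponding $B$ in Lemma~\ref{list} is $O(D/\log p)$. So $3B<p$, and $L:=p^{2B+5}=e^{O(D)}$.

The function $m\mapsto(500p/m)^m$ is increasing on $[1,p]$. Let $m\le p$ be the largest integer with $(500p/m)^m\le u^D$. Since $(250p/D)^2\le u$, we have $m\ge2D$. Thus Lemma~\ref{list} applies to $D,m,u$.

From $500^m\le p^D$ we get $m\le D\log p$, and hence $\log(p/m)\ge t/2$. Using the definition of $m$ again, and then its maximality, we obtain
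\begin{equation}\label{m}
m\le\frac{2D\log p}t=\frac{2tD}K,\qquad\Bigl(\frac{500p}m\Bigr)^m\ge\frac{u^D}{500p}.
\end{equation}

Put $\nu=\lfloor p/(2m)\rfloor$. Then $\nu\ge p/(4m)$, and $\nu\to\infty$ with $p$. Choose a sequence $I_1,\dots,I_{2m}$ of disjoint $\nu$-subsets of $\F_p$ uniformly at random. Fix $G\in\cG$, and call $I_j$ \emph{good} if the average of $e_p(G)$ over $I_j$ has modulus at least $\tau/2$.

This average has expectation $\E\,e_p(G)$ and variance at most $1/\nu$. So $I_j$ fails to be good with probability at most $4/(\nu\tau^2)\le1/4$. By Markov's inequality, at least $m$ of the sets are good with probability at least $1/2$. By symmetry, $I_1,\dots,I_m$ are all good with probability at least $\frac12\binom{2m}m^{-1}\ge4^{-m}$. Averaging over $G\in\cG$, we can therefore fix $I_1,\dots,I_m$ so that
\[
|\cG|\,4^{-m}\Bigl(\frac{\tau\nu}2\Bigr)^{2m}\le\sum_{\deg G\le D}\ \prod_{j=1}^m\Bigl|\sum_{x\in I_j}e_p(G(x))\Bigr|^2=p^{D+1}J .
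\]
Here $J$ is the number of pairs $\mathbf x,\mathbf x'\in I_1\times\dots\times I_m$ whose power sums of degrees $1,\dots,D$ agree.

Fix $\mathbf x$, and write $F_{\mathbf x}=\prod_j(X-x_j)$. For each $\mathbf x'$ paired with $\mathbf x$, Newton's identities show that $F_{\mathbf x}-F_{\mathbf x'}$ has degree less than $m-D$. This polynomial agrees with the function $F_{\mathbf x}$ at the $m$ distinct points $x'_j$. It also determines $\mathbf x'$, because the sets $I_j$ are disjoint. Lemma~\ref{list} gives $J\le\nu^mL$. With \eqref{m}, we conclude that
\[
|\cG|\le p^{D+1}L\Bigl(\frac{64m}{\tau^2p}\Bigr)^m\le500p^2L\Bigl(\frac{32000}{\tau^2}\Bigr)^m\Bigl(\frac pu\Bigr)^D .
\]
Finally, $\log(p/u)\le2t$ and $m\log(32000/\tau^2)=O(Km)=O(tD)$.
\end{proof}

\subsection{Amplification by composition}

\begin{proof}[Proof of Theorem \ref{exp}]
Take $C_1=C_0+2$. Suppose that $d\le pe^{-C_1t}$, and that $\mu=\E\,e_p(g(x))$ satisfies $|\mu|>e^{-K/d}$. Put $h=\lfloor pe^{-t}/d\rfloor$ and $D=dh$. Then $h\ge2$, and $D$ lies in the range of Proposition~\ref{large}.

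Consider the polynomials
\[
G=g(\varphi_1)+\dots+g(\varphi_d),\qquad\varphi_i\in\F_p[X]\text{ monic of degree }h .
\]
Let $\Psi:\F_p^D\to\F_p^D$ send the free coefficients of $\varphi_1,\dots,\varphi_d$ to the coefficients of $1,X,\dots,X^{D-1}$ in $G$. The components of $\Psi$ are polynomials of degree at most $d$. The columns of its Jacobian matrix are the coefficient vectors of
\[
X^ag'(\varphi_i),\qquad0\le a<h,\quad1\le i\le d .
\]
So the Jacobian determinant $\mathcal J$ has degree less than $D$ in the coefficients of each single $\varphi_i$.

We claim that $\mathcal J$ is not the zero polynomial. Take $\varphi_i=X^h+v_i$ with distinct $v_i\in\F_p$. We have $g'(Y+v_i)=\sum_{j<d}v_i^j\,(g')^{[j]}(Y)$. As $d<p$, the polynomial $(g')^{[j]}$ has degree exactly $d-1-j$. By Vandermonde's determinant, the polynomials $g'(Y+v_i)$ span all polynomials in $Y$ of degree less than $d$. Hence the polynomials $X^ag'(X^h+v_i)$ span all polynomials of degree less than $D$. This proves the claim.

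We now choose $\varphi_1,\dots,\varphi_d$ one at a time. Put $\mu_0=1$ and $\mu_i=\E\,e_p\bigl(\sum_{j\le i}g(\varphi_j(x))\bigr)$. At step $i$ we require that
\begin{enumerate}
\item[(A)] $\mathcal J$ remains a nonzero polynomial after $\varphi_1,\dots,\varphi_i$ are substituted;
\item[(B)] $|\mu_i-\mu\mu_{i-1}|\le\sqrt{8K/(dp)}$.
\end{enumerate}
Given the earlier choices, take $\varphi_i$ uniformly at random. By the Schwartz--Zippel lemma, (A) fails with probability at most $D/p\le1/4$. Since $h\ge2$, the values $\varphi_i(x)$, $x\in\F_p$, are uniform and pairwise independent. So $\mu_i$ has expectation $\mu\mu_{i-1}$ and variance
\[
\frac{1-|\mu|^2}p\le\frac{2K}{dp}.
\]
By Chebyshev's inequality, (B) fails with probability at most $1/4$.

Thus at least $2^{-d}p^D$ tuples satisfy (A) and (B) at every step. For each of them we have $\mathcal J\ne0$ and
\[
|\mu_d|\ge|\mu|^d-\sqrt{8Kd/p}\ge\tau ,
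\]
so $G\in\cG$. The points of a fiber of $\Psi$ at which $\mathcal J\ne0$ are isolated over $\overline{\F}_p$. By B\'ezout's theorem, each fiber has at most $d^D$ such points. Hence
\[
|\cG|\ge2^{-d}(p/d)^D\ge\exp\bigl((C_1t-1)D\bigr)>\exp(C_0tD).
\]
This contradicts Proposition~\ref{large}.
\end{proof}

\section{Proof of Theorem \ref{dir}}

(i) Let $|S|=rp$, and suppose that $S$ has $k$ special directions, where $4\le k<p\exp(-C\sqrt{\log p})$. Take $C\ge C_1\sqrt{10}$. By increasing $C$, we may assume that $p$ is large.

For each direction $\theta$, choose a linear form $L_\theta$ whose level sets are the lines in that direction. Let $s_\theta(x)$ be the number of points of $S$ on the line $L_\theta=x$, and put $V_\theta=\E\,(s_\theta(x)-r)^2$. Counting pairs of points of $S$ gives
\begin{equation}\label{affvar}
\sum_\theta V_\theta=r(p-r)\le p^2/4 .
\end{equation}

For each special direction $\theta$, the function $s_\theta\bmod p$ is a polynomial of degree $d_\theta\le k-2$ \cite[Proposition 3.1]{KS}. Indeed, counting $S$ from a point $X$ shows that the sum of $s_\theta(L_\theta(X))$ over the special directions is constant modulo $p$. Taking differences along the other $k-1$ special directions shows that the $(k-1)$st difference of $s_\theta$ vanishes modulo $p$.

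This polynomial is nonconstant. Otherwise $s_\theta$ would take only the values $0$ and $p$, so $S$ would be a union of parallel lines and $k$ would be $1$.

If $k\le9$, then \eqref{weil} and \eqref{fourier} give $V_\theta\ge(1/12-O(p^{-1/2}))p^2$ for every special $\theta$. This contradicts \eqref{affvar}, as in \cite{GKS}.

If $k\ge10$, choose a special $\theta$ with $V_\theta\le p^2/(4k)$. From $\cos v\ge1-v^2/2$ we get
\[
|\E\,e_p(s_\theta(x))|\ge1-\frac{2\pi^2V_\theta}{p^2}\ge1-\frac5k\ge e^{-10/k}>e^{-10/d_\theta}.
\]
This contradicts Theorem~\ref{exp} with $K=10$.

\smallskip
(ii) Let $X\in\lambda\setminus\cP$. Every line through $X$ other than $\lambda$ contains exactly $r-1_R(X)$ points of $S=R\setminus\lambda$. So $|S|=p(r-1_R(X))$, and the direction $X$ is not special. It follows that $\lambda\setminus\cP$ is monochromatic and that $S$ has at most $|\cP|$ special directions. By (i), it has at most three. The theorem of Kiss and Somlai completes the proof.\qed

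\medskip\noindent\textbf{What remains open.}
We do not know whether, for all $r$, range (a) of Theorem~\ref{main} extends to $\delta\le p^{2-o(1)}$ without the collinearity assumed in Theorem~\ref{dir}(ii). Theorem~\ref{cover} applies throughout that range. However, the functions in Lemma~\ref{active} may then have many poles, and our proof of Theorem~\ref{exp} applies only to polynomials.

\begin{thebibliography}{99}

\bibitem{ACW} S. Adriaensen, B. Csajb\'ok, Zs. Weiner, \emph{On equidistributed directions in finite affine planes}, arXiv:2609.40023.

\bibitem{ASW} S. Adriaensen, T. Sz\H onyi, Zs. Weiner, \emph{Multisets with few special directions and small weight codewords in Desarguesian planes}, arXiv:2411.19201.

\bibitem{BMSW} A. Blokhuis, \'A. Mark\'o, T. Sz\H onyi, Zs. Weiner, \emph{Two-coloring the points of a projective plane}, arXiv:2610.41357.

\bibitem{Bom} E. Bombieri, \emph{On exponential sums in finite fields}, Amer. J. Math. 88 (1966), 71--105.

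\bibitem{Bou} J. Bourgain, \emph{Mordell's exponential sum estimate revisited}, J. Amer. Math. Soc. 18 (2005), 477--499.

\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, K. Z. Zheng, \emph{Algorithmic list decoding of Reed--Solomon codes up to capacity}, arXiv:2609.08005.

\bibitem{CKOSW} T. Cochrane, K. Kydoniatis, M. Ostergaard, C. Spencer, K. Wilson, \emph{Solutions to the polynomial congruence $f_1(x_1)+\cdots+f_n(x_n)\equiv c$ mod $q$ with restricted variables}, arXiv:2612.04109.

\bibitem{GKS} L. Ghidelli, G. Kiss, G. Somlai, \emph{Non-existence of sets with few special directions}, arXiv:2609.21779.

\bibitem{Jer} F. G. Jeronimo, \emph{Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes}, arXiv:2609.05870.

\bibitem{KS} G. Kiss, G. Somlai, \emph{Special directions on the finite affine plane}, Des. Codes Cryptogr. 92 (2024).

\bibitem{Kop} S. Kopparty, \emph{List-decoding multiplicity codes}, Theory Comput. 11 (2015), 149--182.

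\bibitem{Mor} L. J. Mordell, \emph{On a sum analogous to a Gauss's sum}, Quart. J. Math. 3 (1932), 161--167.

\bibitem{SV} K.-O. St\"ohr, J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem{SW} T. Sz\H onyi, Zs. Weiner, \emph{Stability of $k$ mod $p$ multisets and small weight codewords of the code generated by the lines of $\PG(2,q)$}, J. Combin. Theory Ser. A 157 (2018), 321--333.

\bibitem{Wang} Q. Wang, \emph{Four special directions over prime fields: structure and complete classification}, arXiv:2609.20495.

\end{thebibliography}
\end{document}
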